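# Whitehead doubles of iterated Bing doubles are not slice: a proof by +1 surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine proved that the all-positive Whitehead double of an iterated Bing double of the Hopf link, or of a knot with $\tau>0$, is not smoothly slice. His proof combines a tower of branched covers with a long bordered Floer computation. We give a short proof that needs neither. Doing $+1$ surgery on all components but one turns the link into the Whitehead double of a knot with $\tau>0$.

## 1. Introduction

Write $Wh_+(L)$ for the link obtained by replacing every component of $L$ by its untwisted positive Whitehead double. Write $\tau$ for the Ozsváth–Szabó concordance invariant. Call a link in $S^3$ *rationally slice* if it bounds disjoint smooth discs in a smooth rational homology 4-ball with boundary $S^3$. Smoothly slice links are rationally slice.

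**Theorem.** *Start with the Hopf link, or with a knot $K$ such that $\tau(K)>0$. Let $L$ be obtained from it by finitely many moves (possibly none), each replacing one component by its untwisted Bing double or its untwisted positive Whitehead double. Then $Wh_+(L)$ is not rationally slice. In particular, it is not smoothly slice.*

Using only Bing doubling gives the links $B_T(K)$ and $B_{T_1,T_2}(H)$, for arbitrary binary trees. So the Theorem contains both parts of Levine's main theorem [L1, Theorem 1.1].

### Previous work

The case $L=K$ is due to Hedden [H], following Akbulut and Rudolph [R]. Levine's proof for links has two parts.

1. Covering link calculus, inspired by Van Cott's work, reduces the link to a knot. Each step untangles an iterated satellite, lifts the other components to its double branched cover, and identifies the lifts.
2. The invariant $\tau$ of that knot is found from a formula for a family of satellites $D_{J,s}(K,t)$. This formula is the main theorem of the 62-page paper [L2]. It is proved by a computer-assisted calculation with a bordered Floer bimodule.

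The required case of the formula can also be deduced from [H] and the later theorem of Cheng, Hedden and Sarkar on $\tau$ of Murasugi sums [CHS]. That theorem needs a substantial analysis of Heegaard diagrams, and it does not remove part 1. Covering links are still used for problems of this kind; see [C, Proposition 6.5]. I know of no earlier proof of Levine's theorem that avoids them.

### What is new

- Part 1 is replaced by a single surgery on the slice discs. The induction over trees becomes a formal statement about splicing (Lemma 3), with no diagrams to track.
- Part 2 is replaced by finding a genus one surface inside a genus two surface (Lemma 1).

The conclusion holds in all rational homology balls, whereas the double covers in [L1] apply to $\mathbb Z_{(2)}$-homology balls.

No result of [L1], [L2] or [CHS] is used. Besides the basic properties of $\tau$, we need only half of Hedden's earlier formula for Whitehead doubles of *knots*. To show that no long satellite computation is hidden there, an appendix gives a short proof of that half from general properties of Floer homology. A reader who accepts [H] can skip the appendix.

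The individual tools have precedents. Bounding slice genus or $\tau$ by passing to a subsurface goes back to Rudolph [R] and Livingston [Li]. Park [P] used related cobordisms to compare Whitehead doubles under connected sum. Lemmas 4 and 5 are standard facts, which we prove. Surgery on Bing doubles appears in [GLM, Example 8.6], and twisting of slice links in [KS, §4].

## 2. Conventions and quoted facts

Everything is smooth and oriented. For a knot $a$ in a homology sphere, $N(a)$ is a tubular neighbourhood, $E(a)$ is the exterior, and $\mu_a,\lambda_a$ are the meridian and Seifert longitude. The unknot is $U$ and the right-handed trefoil is $R$.

**Surfaces.** View the standard punctured torus in $S^3$ as a disc with two interlaced bands. Tie a knot $J$ into the first band and a knot $K$ into the second, and give the bands framings $s$ and $t$. Call the result $F(J,s;K,t)$. The $t$-twisted positive Whitehead double of $K$ is
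$$Wh_+(K,t)=\partial F(U,-1;K,t).$$
In particular $Wh_+(K)=Wh_+(K,0)$, and $Wh_+(U,-1)=R$.

**Two classical links.**

- The *Whitehead link* $a\cup w$ consists of an unknot $a$ and the untwisted positive Whitehead pattern $w$ in the solid torus $E(a)$. Its linking number is zero, and an isotopy of $S^3$ exchanges its components.
- The *Borromean rings* consist of $\partial F(U,0;U,0)$ together with a small circle around each band. An isotopy permutes the components cyclically. Any two of them form the Bing pattern in the exterior of the third.

**Splicing.** To *splice a knot $J$ onto a component $a$* of a link, replace $N(a)$ by $E(J)$, identifying $\mu_a=\lambda_J$ and $\lambda_a=\mu_J$. The result is a homology sphere containing the other components.

Those components keep their Seifert longitudes. Indeed, a Seifert surface for one of them can be taken to meet $N(a)$ in meridian discs, and these can be replaced by parallel Seifert surfaces for $J$.

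If $a$ is an unknot in $S^3$, splicing is the usual untwisted satellite construction. The new manifold is $S^3$, and the strands through a disc bounded by $a$ are tied into $J$ with framing zero.

**Facts about $\tau$.** The first three are from [OS1], and the last is from [H].

- **(T1)** $\tau$ is an integer that does not depend on the orientation of the knot. It is additive under connected sum, and $\tau(R)=1$.
- **(T2)** If two knots cobound a connected oriented surface of genus $g$ in $S^3\times[0,1]$, their values of $\tau$ differ by at most $g$.
- **(T3)** A rationally slice knot has $\tau=0$.
- **(H)** If $t<2\tau(K)$, then $\tau(Wh_+(K,t))=1$.

We use (H) only for $\tau(K)>0$ and $t\in\{0,1\}$.

## 3. The proof

### Step 1. A genus one knot

**Lemma 1.** *If $\tau(J)>0$ and $\tau(K)>0$, then $\tau(\partial F(J,0;K,0))>0$.*

*Proof.* Put
$$S_1=F(U,-1;K,0),\qquad S_2=F(U,-1;J,1).$$
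Since $0<2\tau(K)$ and $1<2\tau(J)$, fact (H) gives $\tau(\partial S_1)=\tau(\partial S_2)=1$.

Let $\alpha$ and $\beta$ be the core curves of the first and second bands of $S_1$. Let $\gamma$ be the core curve of the second band of $S_2$. Thus $\alpha$ is an unknot with surface framing $-1$, and $\gamma$ is a copy of $J$ with surface framing $+1$.

Choose a small ball $B$ that meets $S_1$ only in a short piece of its first band. Place $S_2$ in a smaller ball inside $B\setminus S_1$. Join it by a short strip to an edge of that piece, forming the boundary connected sum $S=S_1\natural S_2$. This surface has genus two, and $\tau(\partial S)=2$ by (T1).

Let $\alpha'\subset S$ be the band sum of $\alpha$ and $\gamma$ along an arc in $S\cap B$ that runs once through the joining strip. Outside $B$ it agrees with $\alpha$, and inside $B$ it has the knot $J$ tied into it. (Either orientation of $J$ can be obtained, by adding a half twist to the strip if necessary.) Framings add under connected sum, so the surface framing of $\alpha'$ is $-1+1=0$.

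Therefore a regular neighbourhood $F$ of $\alpha'\cup\beta$ in the interior of $S$ is a copy of $F(J,0;K,0)$. The surface $S\setminus\operatorname{int}F$ is connected and has genus one. Pushed into $S^3\times[0,1]$, it is a cobordism from $\partial F$ to $\partial S$. By (T2),
$$\tau(\partial F)\ge \tau(\partial S)-1=1.\qquad\blacksquare$$

### Step 2. A property preserved by doubling

**Definition.** A link in $S^3$ is *good* if the following holds for each of its components $b$. Whenever knots with $\tau>0$ are spliced onto all the other components, the resulting manifold is $S^3$, and $b$ becomes a knot with $\tau>0$.

The orientations of the components do not matter. Reversing a component before splicing has the same effect as reversing the knot spliced onto it, and $\tau$ ignores reversal.

**Lemma 2.** *Knots with $\tau>0$, the Hopf link, the Whitehead link and the Borromean rings are good.*

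*Proof.* For a knot this is the definition. For each of the three links, symmetry lets us check just one choice of $b$. Let $\tau(J)>0$ and $\tau(K)>0$.

- Splicing $J$ onto one component of the Hopf link turns the other into $J$.
- Splicing $J$ onto one component of the Whitehead link turns the other into $Wh_+(J)$. This has $\tau=1$ by (H).
- Splicing $J$ and $K$ onto the two small circles of the Borromean rings ties them into the two bands, with framing zero. The third component becomes $\partial F(J,0;K,0)$. This has $\tau>0$ by Lemma 1.

In each case the ambient manifold is $S^3$. $\blacksquare$

**Lemma 3.** *Replacing one component of a good link by its untwisted Bing double, or by its untwisted positive Whitehead double, gives a good link.*

*Proof.* Let $L_1$ be the good link and $a_1$ the component to be doubled. Let $L_2$ be the Borromean rings or the Whitehead link, respectively, and let $a_2$ be one of its components. The doubled link is
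$$(L_1\setminus a_1)\cup(L_2\setminus a_2)\ \subset\ E(a_1)\cup E(a_2)=S^3,$$
where the gluing exchanges meridians and longitudes. By Lemma 2, $L_2$ is also good.

Choose a component $b$ of the doubled link. Say it comes from $L_i$, and let $j$ be the other index. Assign a knot with $\tau>0$ to every component other than $b$.

First splice the assigned knots onto the components of $L_j\setminus a_j$. Since $L_j$ is good, this turns $E(a_j)$ into the exterior of a knot $J\subset S^3$ with $\tau(J)>0$, with the same meridian and longitude.

Hence performing all the splices amounts to starting from $L_i$, splicing $J$ onto $a_i$, and splicing the assigned knots onto the remaining components other than $b$. Since $L_i$ is good, the result is $S^3$, and $b$ becomes a knot with $\tau>0$. $\blacksquare$

### Step 3. Surgery

**Lemma 4.** *Replacing a component $b$ of a link by $Wh_+(b)$ and then doing $+1$ surgery on $Wh_+(b)$ is the same as splicing $R$ onto $b$.*

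*Proof.* Let $a\cup w$ be the Whitehead link. Doubling replaces $N(b)$ by the solid torus $E(a)$ containing $w$, with $\mu_b=\lambda_a$ and $\lambda_b=\mu_a$. The Seifert longitude of $w$ is unchanged by this. So we must identify the result of $+1$ surgery on $w\subset E(a)$.

Since $w$ is unknotted, $+1$ surgery on $w\subset S^3$ returns $S^3$. It inserts a left-handed full twist in the strands passing through a disc bounded by $w$. By the symmetry of the Whitehead link, $a$ is the untwisted positive Whitehead pattern in $E(w)$. So $a$ becomes $Wh_+(U,-1)=R$, and $E(a)$ becomes $E(R)$.

The meridian $\mu_a$ becomes $\mu_R$. The longitude $\lambda_a$ becomes $\lambda_R$, because $\operatorname{lk}(a,w)=0$. $\blacksquare$

**Lemma 5.** *Let $c_0\cup\dots\cup c_n$ be a rationally slice link, and let $Y$ be the result of $+1$ surgery on each of $c_1,\dots,c_n$. Then $c_0\subset Y$ bounds a disc in a rational homology ball with boundary $Y$.*

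*Proof.* Let $\Delta_0,\dots,\Delta_n$ be disjoint slice discs in a rational homology ball $X$. Delete open tubular neighbourhoods of $\Delta_1,\dots,\Delta_n$. A disc in a rational homology ball induces the Seifert framing, so the new boundary is $0$-surgery on $c_1\cup\dots\cup c_n$. One recovers $X$ by attaching $0$-framed 2-handles along small meridians of $c_1,\dots,c_n$.

Attach these handles with framing $-1$ instead, and call the result $X'$. The homotopy type does not depend on the framings, so $X'$ is a rational homology ball. Blowing down the meridians shows that $\partial X'=Y$. The disc $\Delta_0$ has not been touched. $\blacksquare$

### Proof of the Theorem

By Lemmas 2 and 3, the link $L=b_0\cup\dots\cup b_n$ is good.

Do $+1$ surgery on $Wh_+(b_1),\dots,Wh_+(b_n)$. By Lemma 4, this splices $R$ onto each of $b_1,\dots,b_n$. Since $\tau(R)=1$ and $L$ is good, the resulting manifold is $S^3$, and $b_0$ becomes a knot $J$ with $\tau(J)>0$.

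The surgeries take place outside $N(b_0)$ and preserve its Seifert longitude. So the remaining component $Wh_+(b_0)$ becomes $Wh_+(J)$, and (H) gives
$$\tau(Wh_+(J))=1.$$

If $Wh_+(L)$ were rationally slice, then $Wh_+(J)$ would be rationally slice by Lemma 5. This contradicts (T3). $\blacksquare$

For example, when $L$ is the Borromean rings, the obstructing knot is the Whitehead double of the genus one knot $\partial F(R,0;R,0)$.

## Appendix. A short proof of (H)

Fact (H) is Hedden's theorem, and no novelty is claimed for it. The argument below is in the spirit of his exact sequence argument and of its instanton version by Li and Ye [LY]. Coefficients are in $\mathbb F=\mathbb Z/2$.

Let $W\subset Y$ be a knot with a chosen genus one Seifert surface, and put $G(W)=\widehat{HFK}(Y,W,1)$. Knot Floer homology vanishes in Alexander gradings above $1$. So dividing $\widehat{CF}(Y)$ by filtration level $0$ induces a map
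$$\pi_W:\widehat{HF}(Y)\to G(W).$$
For $Y=S^3$, the definition of $\tau$ says that $\tau(W)=1$ exactly when $\pi_W\ne0$.

Put $W_t=Wh_+(K,t)$, with its genus one Seifert surface inside $N(K)$.

**Ranks.** The group $G(W_t)$ is the sutured Floer homology of the complement of this surface [J2, Theorem 1.5]. Removing the plumbed Hopf band is a product disc decomposition, which preserves sutured Floer homology [J1, Lemma 9.13]. What remains is $E(K)$ with two sutures $\gamma_t$ of slope $t$.

For every knot $K$ there is a constant $r_K$ such that
$$\dim SFH(E(K),\gamma_t)=r_K+|t-2\tau(K)|\quad\text{for all }t\in\mathbb Z.$$
This general formula counts the generators in idempotent $\iota_1$ of the standard model for a framed knot complement [LOT, Theorem A.11]; see [Z] for the identification with sutured Floer homology. It follows that
$$\dim G(W_t)>\dim G(W_{t+1})\quad\text{if } t<2\tau(K).\tag{1}$$

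**An exact triangle.** Let $m$ be a meridian of $K$ lying just outside $N(K)$. Doing $-1$ surgery on $m$ changes $W_t$ to $W_{t+1}$. Doing $0$-surgery on $m$ turns $E(K)$ into a solid torus with meridian $\mu_K$. It therefore gives a knot $W'\subset S^1\times S^2$ which, together with its Seifert surface, is independent of $K$ and $t$.

By [OS2, Proposition 8.1 and Theorem 8.2], the surgery maps respect the knot filtrations and give an exact sequence
$$G(W_{t+1})\to G(W')\xrightarrow{\,f\,}G(W_t)\to G(W_{t+1}).$$
Because the maps are filtered,
$$\pi_{W_t}\circ\Phi=f\circ\pi_{W'},\tag{2}$$
where $\Phi:\widehat{HF}(S^1\times S^2)\to\widehat{HF}(S^3)$ is the map in the ordinary surgery triangle. The groups in that triangle have dimensions $1,2,1$, so $\Phi$ is onto.

**The trefoil case.** Take $K=U$ and $t=-1$. Then $W_{t+1}$ is the unknot, with $G=0$. Also $W_t=R$, with $G=\mathbb F$ and $\pi_R\neq0$. Exactness gives $G(W')\cong\mathbb F$, and (2) gives $\pi_{W'}\ne0$.

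**The general case.** Let $K$ be arbitrary and $t<2\tau(K)$. By (1) and exactness, $f\ne0$. Since $G(W')\cong\mathbb F$, the map $f$ is injective. Hence $f\circ\pi_{W'}\ne0$, and (2) gives $\pi_{W_t}\ne0$. Thus $\tau(W_t)=1$. $\blacksquare$
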